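\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Equilateral sets in normed spaces\\ with large Euclidean subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
\noindent Petty's conjecture asserts that $e(X)\geq n+1$ for every $n$-dimensional normed space $X$, where $e(X)$ is the largest size of an equilateral set. We prove that $e(X)\geq c\,k^{3/5}/\log(k+2)$, where $k$ is the Dvoretzky dimension of $X$. The classical perturbation argument gives the exponent $1/3$. In particular, $n$-dimensional spaces with bounded cotype $2$ constant contain $n^{3/5-o(1)}$ equidistant points. We also prove the conjectured bound $n+1$ for every norm whose square is within $c/\sqrt{\log n}$ of the square of the Euclidean norm in the $C^{1,1}$ sense. The conjecture for general norms is not settled here.
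\end{abstract}

\section{Introduction and preliminaries}

A well-known theorem of Brass [Br99] and Dekster [De00] says that an $n$-dimensional real normed space $X$ with Banach--Mazur distance
\begin{equation}\label{BD}
d(X,\ell_2^n)\leq 1+1/n
\end{equation}
contains an {\it equilateral set} of $n+1$ points, that is, a set in which all distances between distinct points are equal. Let $e(X)$ denote the largest size of such a set. Petty [Pe71] asked whether the assumption (\ref{BD}) can be omitted:
\[
\text{is it true that } e(X)\geq \dim X+1 \text{ for every } X\,?
\]

The answer is positive in dimension three [Pe71] and four [Ma05], and proofs for dimension five have recently appeared in [Ch26] and [Ya26]. It is also positive for spaces close to $\ell_\infty^n$ [SV08], and for permutation-invariant and Musielak--Orlicz spaces [Ko14]. For arbitrary spaces, Swanepoel and Villa [SV08] proved that $e(X)\geq\exp(c\sqrt{\log n})$.

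We study the problem on the Euclidean side. The {\it Dvoretzky dimension} of $X$ is
\[
k(X)=\sup\big\{(\E\|TG\|)^2:\ T:\ell_2^d\to X,\ \|T\|\leq1,\ d\in\mathbb N\big\},
\]
where $G$ is a standard Gaussian vector in $\R^d$. The space $X$ has a $(1+\varepsilon)$-Euclidean subspace of dimension at least $c\varepsilon^2k(X)$ (see [Mi71], [Go85]). Combining this with (\ref{BD}) one gets $e(X)\geq c\,k(X)^{1/3}$.

There is a natural obstacle at the exponent $1/2$. The distances between Gaussian points of $X$ can have relative fluctuations of order $k(X)^{-1/2}$, whereas the edges of a regular Euclidean simplex with $m$ vertices can be prescribed arbitrarily only within a relative error of order $1/m$. Our two results concern the range in which the fluctuations exceed this tolerance. In Theorem 1 we prove, for every finite-dimensional $X$, that
\[
e(X)\geq c\,\frac{k(X)^{3/5}}{\log(k(X)+2)} .
\]
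In Theorem 2 we prove that $e(X)\geq n+1$ whenever the gradient of $\|x\|^2-|x|^2$ is $c/\sqrt{\log n}$-Lipschitz. These are partial answers to Petty's question, and Theorem 1 gives little when $k(X)$ is small.

Let us fix the notation. By $|\cdot|$ we denote the Euclidean norm, by $\dist$ the Euclidean distance, and by $\gamma$ the standard Gaussian measure. Lipschitz constants refer to Euclidean metrics. For operators between Hilbert spaces, $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$ are the operator and Hilbert--Schmidt norms. The letters $c,C$ stand for positive absolute constants. Besides the fixed point theorem of Kakutani [Ka41], we need the following known facts.

\begin{itemize}
\item[(A)] {\it Gaussian concentration} [Bo75]. If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(G)\leq1$ and $\PP(f(G)\geq\E f(G)+t)\leq e^{-t^2/2}$. If $\gamma(A)\geq1/2$, then $\PP(\dist(G,A)>t)\leq e^{-t^2/2}$.

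\item[(B)] {\it Rudelson's inequality} ([Ru99], [Ve12, Theorem 5.48]). If $Y_1,\dots,Y_m$, $m\geq2$, are independent copies of a square integrable random vector $Y$ in a separable Hilbert space, then
\[
\E\Big\|\sum_iY_i\otimes Y_i\Big\|_{\op}\leq 2m\|\E\,Y\otimes Y\|_{\op}+C\log m\ \E\max_i|Y_i|^2 .
\]

\item[(C)] {\it Schoenberg's criterion} [Sc35]. Numbers $r_{ij}=r_{ji}\geq0$ with $r_{ii}=0$ are the distances between $m$ points of $\ell_2^m$ if $\sum_{i,j}c_ic_jr_{ij}^2\leq0$ whenever $\sum_ic_i=0$.

\item[(D)] {\it Kirszbraun's theorem} [Ki34]. A Lipschitz map from a subset of a Euclidean space into a Euclidean space extends to the whole space with the same Lipschitz constant.

\item[(E)] {\it Concentration on $O(n)$}. If $n\geq3$ and $f$ is $1$-Lipschitz on $O(n)$ for $\|\cdot\|_{\HS}$, then $\PP(|f-\E f|\geq t)\leq2e^{-cnt^2}$ for the Haar measure and all $t\geq2$. On each component of $O(n)$ this holds for all $t>0$ ([GM83], [Me19, Theorem 5.17]), and the means of $f$ over the two components differ by at most $2$.
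\end{itemize}

The plan of the paper is the following. In Section 2 we give a deterministic criterion for correcting an almost equilateral set to an equilateral one. In Section 3 we deform the Gaussian distribution so that a given convex function of differences produces a random matrix with small norm. These results are combined in Section 4, where Theorem 1 is proved. Section 5 is independent of Sections 2--4 and contains Theorem 2.

\section{On almost equilateral sets}

Like [Br99], [De00] and [SV08], we obtain exact equalities from a fixed point theorem. To change its distance from $x_j$, we move the point $x_i$ along a vector $g_j$. The difficulty is that this also changes the other distances from $x_i$. Condition (iii) below controls this effect. It is used through averaging over random partitions, a standard decoupling device (cf. [BT87]).

\begin{proposition}
Let $\|\cdot\|\leq|\cdot|$ be a seminorm on $\R^d$, let $\rho,\theta>0$ and $a\geq30\sqrt m$, and put $\tau=a\theta/\sqrt m$. For vectors $x_1,\dots,x_m,g_1,\dots,g_m\in\R^d$ define
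\[
z_{ij}=x_i-x_j,\qquad A_{ij}=\big\{y:\ \max_{\pm}\|z_{ij}\pm24\theta y\|\leq\|z_{ij}\|+2\tau\big\}.
\]
Suppose that the following conditions hold.
\begin{itemize}
\item[$(i)$] $\big|\,\|z_{ij}\|-\rho\,\big|\leq\tau/4$ for $i\neq j$.
\item[$(ii)$] $\big|\,\|z_{ij}+tg_j\|-\|z_{ij}\|+at\,\big|\leq a|t|/10$ for $i\neq j$ and $|t|\leq3\theta$.
\item[$(iii)$] For every partition $\{1,\dots,m\}=\{i\}\cup J\cup J'$ and every $\delta\in\R^{J'}$ with $|\delta|\leq1$,
\[
\dist\Big(\sum_{l\in J'}\delta_lg_l,\ 2\bigcap_{j\in J}A_{ij}\Big)\leq6\sqrt m .
\]
\end{itemize}
Then there are $m$ points of $\R^d$ with all mutual $\|\cdot\|$-distances equal to $\rho$.
\end{proposition}

\begin{proof}
The sets $A_{ij}=A_{ji}$ are closed, convex and symmetric. Let $\mathcal D$ be the set of arrays $\delta=(\delta_{ij})_{i\neq j}$, not necessarily symmetric, with $\sum_j\delta_{ij}^2\leq\theta^2$ for each $i$. For $\delta\in\mathcal D$ and $h=(h_1,\dots,h_m)\in(\R^d)^m$ put
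\[
D_{ij}=D_{ij}(\delta,h)=\dist(h_i-\delta_{ij}g_j,\ 4\theta A_{ij}).
\]
Let $\mathcal H(\delta)$ consist of all $h$ such that, for each $i$,
\begin{equation}\label{H}
\sum_{j\neq i}D_{ij}^2\leq144\,\theta^2m\quad\text{and}\quad|h_i|\leq R:=\theta\sum_l|g_l|+12\theta\sqrt m .
\end{equation}
The sets $\mathcal H(\delta)$ are convex and compact, and the graph of $\mathcal H$ is closed.

We show first that $\mathcal H(\delta)\neq\emptyset$. Fix $i$, take independent random signs $(\varepsilon_j)_{j\neq i}$, and let $J=\{j:\varepsilon_j=1\}$, $J'=\{j:\varepsilon_j=-1\}$. By (iii) we can write
\[
\sum_{l\in J'}\delta_{il}g_l=y_J+r_J,\qquad y_J\in2\theta\bigcap_{j\in J}A_{ij},\quad|r_J|\leq6\theta\sqrt m .
\]
Taking the expectation conditioned on $j\in J$ we get
\[
\frac12\sum_{l\neq i,j}\delta_{il}g_l=\E(y_J\mid j\in J)+\E r_J+\E\,\varepsilon_jr_J .
\]
Hence the vector $h_i=\sum_{l\neq i}\delta_{il}g_l-2\E r_J$, which does not depend on $j$, satisfies
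\[
h_i-\delta_{ij}g_j\in4\theta A_{ij}+2\E\,\varepsilon_jr_J\qquad\text{for all }j\neq i .
\]
Bessel's inequality gives $\sum_jD_{ij}^2\leq4\E|r_J|^2\leq144\theta^2m$, and (\ref{H}) follows.

Now let $h\in\mathcal H(\delta)$ and $i\neq j$. Then $h_i-h_j=p+r$, where
\[
p=\delta_{ij}g_j-\delta_{ji}g_i+y,\qquad y\in8\theta A_{ij},\qquad\|r\|\leq D_{ij}+D_{ji}.
\]
By convexity, condition (ii) for $(i,j)$ and $(j,i)$, and the definition of $A_{ij}$,
\begin{align*}
\|z_{ij}\pm p\|&\leq\tfrac13\big(\|z_{ij}\pm3\delta_{ij}g_j\|+\|z_{ji}\pm3\delta_{ji}g_i\|+\|z_{ij}\pm3y\|\big)\\
&\leq\|z_{ij}\|\mp a(\delta_{ij}+\delta_{ji})+\tfrac a{10}(|\delta_{ij}|+|\delta_{ji}|)+\tfrac23\tau .
\end{align*}
Since $\|z_{ij}+p\|\geq2\|z_{ij}\|-\|z_{ij}-p\|$, this estimates $\|z_{ij}+p\|$ from both sides. Put
\[
E_{ij}=\|z_{ij}+h_i-h_j\|-\rho+a(\delta_{ij}+\delta_{ji}),\qquad b_{ij}=\frac\tau2+\frac a{10}|\delta_{ij}|+D_{ij}.
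\]
Using (i) and (\ref{H}) we obtain $|E_{ij}|\leq b_{ij}+b_{ji}$ and
\[
\Big(\sum_{j\neq i}b_{ij}^2\Big)^{1/2}\leq\frac{a\theta}2+\frac{a\theta}{10}+12\theta\sqrt m\leq a\theta .
\]
Consequently, the continuous map $F$ given by
\[
F(\delta,h)_{ij}=\frac{b_{ij}}{b_{ij}+b_{ji}}\cdot\frac{E_{ij}}a
\]
has its value in $\mathcal D$ whenever $h\in\mathcal H(\delta)$.

Let $P$ be the nearest point projection onto $\mathcal D$. By Kakutani's theorem the multifunction $(\delta,h)\mapsto\{PF(\delta,h)\}\times\mathcal H(\delta)$ has a fixed point in $\mathcal D\times\{h:\max_i|h_i|\leq R\}$. At this point $h\in\mathcal H(\delta)$, so $\delta=F(\delta,h)$. As $E_{ij}=E_{ji}$, we get $a(\delta_{ij}+\delta_{ji})=E_{ij}$. This means that $\|(x_i+h_i)-(x_j+h_j)\|=\rho$ for all $i\neq j$.
\end{proof}

\section{Convex functions of differences}

Let $\varphi$ be $1$-Lipschitz and let $g_1,\dots,g_m$ be independent standard Gaussian vectors. Even after centering its rows and columns, the matrix $(\varphi(g_i-g_j))$ can have norm of order $m$, as happens for $\varphi(x)=|x_1|$. For convex $\varphi$ this can be avoided by a deformation of the Gaussian vectors. The deformation is the proximal map, in the sense of Moreau [Mo65], of a function determined by a variational problem.

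\begin{proposition}
Let $\varphi:\R^d\to\R$ be convex, even and $1$-Lipschitz, and let $m\geq3$. There exist $\mu\in\R$ and a $1$-Lipschitz map $\Psi:\R^d\to\R^d$, with $|\Psi(x)-x|\leq\sqrt m$ for all $x$, such that with probability at least $3/4$ the numbers $\xi_{ij}=\varphi(\Psi(g_i)-\Psi(g_j))-\mu$ satisfy
\begin{equation}\label{xi}
\max_{i\neq j}|\xi_{ij}|\leq C\sqrt{\log m},\qquad\Big|\sum_{i\neq j}c_ic_j\xi_{ij}\Big|\leq C\sqrt m\,\log m\sum_ic_i^2
\end{equation}
for all real $c_i$ with $\sum_ic_i=0$.
\end{proposition}

\begin{proof}
A uniform change of $\varphi$ by at most $1/m$ affects only the constant in (\ref{xi}). After a convolution we may therefore assume that $\varphi$ is smooth with bounded Hessian. Let $\lambda=\sqrt m$, and let $g,g'$ be independent standard Gaussian vectors. The functional
\[
\Psi\mapsto\E|\Psi(g)-g|^2+\lambda\,\E\,\varphi(\Psi(g)-\Psi(g'))
\]
is convex, continuous and coercive on $L^2(\gamma;\R^d)$, so it has a minimizer $\Psi$. Since $\varphi$ is even, the Euler--Lagrange equation reads
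\[
\Psi(g)+\lambda\nabla w(\Psi(g))=g\quad\text{a.s.},\qquad\text{where }w(x)=\E\,\varphi(x-\Psi(g')).
\]
The function $w$ is convex, $1$-Lipschitz and of class $C^2$. Thus we may take $\Psi=(I+\lambda\nabla w)^{-1}$. This map is of class $C^1$, is $1$-Lipschitz and satisfies $|\Psi(x)-x|\leq\lambda$. With $\bar H(x)=\nabla^2w(\Psi(x))$ we have $D\Psi=(I+\lambda\bar H)^{-1}$, whence
\begin{equation}\label{sand}
0\leq D\Psi\,\bar H\,D\Psi\leq\frac1{4\lambda}I .
\end{equation}
Put $K(x,y)=\varphi(\Psi(x)-\Psi(y))$, $\mu=\E K(g,g')$, $\alpha(x)=\E K(x,g')-\mu$ and
\[
K^\circ(x,y)=K(x,y)-\alpha(x)-\alpha(y)-\mu .
\]

We claim that the integral operator on $L^2(\gamma)$ with the symmetric kernel $K^\circ$ has norm at most $1/(4\lambda)$. It vanishes on constants, so it is enough to test it on a polynomial $f$ with mean zero. Let $W=\nabla N^{-1}f$, where $N=-\Delta+x\cdot\nabla$. Then $\E|W|^2\leq\E f^2$, and $\E fh=\E\langle W,\nabla h\rangle$ for each Lipschitz $C^1$ function $h$. Apply this identity in both variables. With $Z=D\Psi\,W$ and $H=\nabla^2\varphi(\Psi(g)-\Psi(g'))\geq0$ we get
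\begin{align*}
|\E K^\circ(g,g')f(g)f(g')|&=|\E\langle HZ(g),Z(g')\rangle|\leq\E\langle HZ(g),Z(g)\rangle\\
&=\E\langle\bar H(g)Z(g),Z(g)\rangle\leq\frac1{4\lambda}\E f^2 ,
\end{align*}
by the Cauchy--Schwarz inequality, the symmetry in $g,g'$, and (\ref{sand}). The claim is proved.

Let $\Xi$ be the matrix with entries $K^\circ(g_i,g_j)$ for $i\neq j$ and with zero diagonal. Let $\Xi'=(K^\circ(g_i,g_j'))_{i,j\leq m}$, where $(g_j')$ is an independent copy of $(g_j)$. The matrix $\Xi$ is four times the average of its restrictions to the rectangles $J\times J^c$. Hence $\E\|\Xi\|_{\op}\leq4\E\|\Xi'\|_{\op}$.

The functions $K^\circ(\cdot,g_j')$ are $2$-Lipschitz with mean zero, so their $L^2(\gamma)$-norms are at most $2$. By (B) and the claim, their Gram matrix $\Gamma$ satisfies
\[
\E\|\Gamma\|_{\op}\leq\frac{2m}{16\lambda^2}+C\log m\leq C'\log m .
\]
Given $(g_j')$, the rows of $\Xi'$ are independent and identically distributed, with second moment matrix $\Gamma$. A second application of (B), together with (A), gives
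\[
\E\|\Xi'\|_{\op}^2\leq2m\,\E\|\Gamma\|_{\op}+Cm\log m\ \E\max_{i,j}K^\circ(g_i,g_j')^2\leq C'm\log^2m .
\]
Finally, if $c=(c_i)$ and $\sum_ic_i=0$, then
\[
\sum_{i\neq j}c_ic_j\xi_{ij}=\langle\Xi c,c\rangle-2\sum_ic_i^2\alpha(g_i).
\]
By (A), both $\max_i|\alpha(g_i)|$ and $\max_{i\neq j}|\xi_{ij}|$ have expectation at most $C\sqrt{\log m}$. Markov's inequality finishes the proof.
\end{proof}

\section{Equilateral sets and the Dvoretzky dimension}

\begin{theorem}
For every non-zero finite-dimensional normed space $X$,
\[
e(X)\geq c\,\frac{k(X)^{3/5}}{\log(k(X)+2)} .
\]
\end{theorem}

The proof consists of two corrections. First we add to the deformed Gaussian points a small Gaussian noise, whose correlations are chosen so that all distances have exactly the same conditional expectation. The errors which remain are then small enough to be removed by Proposition 1.

\begin{proof}
It is enough to consider a seminorm $\|\cdot\|\leq|\cdot|$ on $\R^d$ for which $M=\E\|G\|$ is large, and to find
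\[
m=\lfloor k^{3/5}/\log k\rfloor,\qquad k=M^2,
\]
points with equal positive distances. Let $L$ be a large absolute constant, to be fixed in Step 1, and put
\[
\sigma^2=\frac{L\sqrt m\,\log m}M,\qquad\rho=M\sqrt{2+\sigma^2},\qquad\beta=\frac{M\sigma}8,
\]
\[
a=\frac M{\sqrt2},\qquad\theta=\frac{10^{-4}}{\sqrt m},\qquad\tau=\frac{a\theta}{\sqrt m}.
\]
All limits below are taken as $k\to\infty$ and are uniform in $d$ and in the seminorm. The choice of $m$ gives
\begin{equation}\label{par}
\sigma\to0,\qquad\theta=o(\sigma),\qquad\sqrt m=o(M\sigma^2),\qquad\sigma\sqrt{\log m}=o(\tau).
\end{equation}
The last relation holds because $m^{5/2}\log^2m=o(M^3)$.

\smallskip
{\it Step 1. The size of the noise.} Let $u(z,r)=\E\|z+rG\|$. This function is jointly convex, even and $1$-Lipschitz in $z$, and non-decreasing in $r\geq0$. Define
\[
\varphi(z)=\inf_{r\geq0}\big\{(u(z,r)-\rho)_+-\beta r\big\}.
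\]
Since $\beta<M$, the function $\varphi$ is finite. It is convex, even and $1$-Lipschitz. Take $\Psi$, $\mu$, $g_i$ and $\xi_{ij}$ from Proposition 2, and write $\zeta_{ij}=\Psi(g_i)-\Psi(g_j)$.

We have $\E u(g_i-g_j,r)=M\sqrt{2+r^2}$ and $|\zeta_{ij}-(g_i-g_j)|\leq2\sqrt m$. Hence, by (A), there is an event $\Omega$, determined by $g_1,\dots,g_m$ and of probability at least $2/3$, on which (\ref{xi}) holds and
\begin{equation}\label{u}
\big|u(\zeta_{ij},r)-M\sqrt{2+r^2}\big|\leq3\sqrt m\qquad\text{for }i\neq j,\ r\in\{0,\tfrac\sigma2,2\sigma,4\sigma\}.
\end{equation}
We work on $\Omega$ from now on. By (\ref{par}), (\ref{u}) and convexity, there is a unique $r_{ij}\geq0$ with $u(\zeta_{ij},r_{ij})=\rho$, and
\[
\sigma/2\leq r_{ij}\leq2\sigma,\qquad\rho-u(\zeta_{ij},0)\geq M\sigma^2/4 .
\]
Thus the slope of $u(\zeta_{ij},\cdot)$ to the right of $r_{ij}$ is at least $\beta$. It follows that the infimum defining $\varphi(\zeta_{ij})$ is attained at $r_{ij}$, and so
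\begin{equation}\label{r}
\beta r_{ij}=-\varphi(\zeta_{ij})=-\mu-\xi_{ij}.
\end{equation}
In particular, $|\mu|\geq M\sigma^2/32=(L/32)\sqrt m\,\log m$. If $\sum c_i=0$ and $\sum c_i^2=1$, then (\ref{xi}) and (\ref{r}) give
\[
\beta^2\sum_{i\neq j}c_ic_jr_{ij}^2\leq-\mu^2+2C|\mu|\sqrt m\,\log m+C^2m\log m\leq0,
\]
provided $L$ is large enough. By (C) there are $p_1,\dots,p_m\in\R^m$ with $|p_i-p_j|=r_{ij}$. They can be chosen measurably, from the square root of the Gram matrix.

\smallskip
{\it Step 2. The points.} Let $W$ be a $d\times m$ standard Gaussian matrix independent of $(g_i)$, and put
\[
x_i=\Psi(g_i)+Wp_i,\qquad z_{ij}=x_i-x_j .
\]
Given $(g_i)$, the vector $z_{ij}$ has the distribution of $\zeta_{ij}+r_{ij}G$. Clearly $a\geq30\sqrt m$. We will check that each of the conditions (i)--(iii) of Proposition 1 fails only on a part of $\Omega$ of probability $o(1)$.

The conditional expectation of $\|z_{ij}\|$ is $\rho$. By (A), the probability of a deviation larger than $\tau/4$ is at most $2\exp(-\tau^2/(128\sigma^2))$, which is $o(m^{-2})$ by (\ref{par}). This proves (i).

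To prove (ii), let $t_0=1/100$ and $f(t)=\sqrt{1+(1-t)^2}$. By (A), outside an event of probability $o(1)$ we have, uniformly in $i\neq j$,
\[
\|z_{ij}-(g_i-g_j)\|\leq2\sqrt m+4\sigma M=o(M)
\]
and $\|g_i-g_j+tg_j\|=M(f(t)+o(1))$ for $t=\pm t_0,\pm2t_0$. The slopes of the convex function $t\mapsto\|z_{ij}+tg_j\|$ on $[-t_0,t_0]$ lie between its difference quotients over $[-2t_0,-t_0]$ and over $[t_0,2t_0]$. Since $Mf'(0)=-a$ and $0\leq f''\leq1$, these slopes differ from $-a$ by at most $(2t_0+o(1))M\leq a/10$. As $3\theta\leq t_0$, condition (ii) follows.

\smallskip
{\it Step 3. The sets $A_{ij}$ are large.} By convexity and (\ref{u}), the slopes of $u(\zeta_{ij},\cdot)$ on $[0,3\sigma]$ are at most
\[
\frac{u(\zeta_{ij},4\sigma)-u(\zeta_{ij},0)}\sigma\leq6M\sigma .
\]
The conditional expectation of $u(z_{ij},24\theta)$ given $(g_i)$ is therefore
\[
u\Big(\zeta_{ij},\sqrt{r_{ij}^2+(24\theta)^2}\Big)\leq\rho+6M\sigma\cdot\frac{(24\theta)^2}{2r_{ij}}\leq\rho+6M(24\theta)^2\leq\rho+\frac\tau2 .
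\]
The function $u(\cdot,24\theta)$ is $1$-Lipschitz, so it concentrates as in the proof of (i). Together with (i), this shows that outside an event of probability $o(1)$,
\[
u(z_{ij},24\theta)\leq\|z_{ij}\|+\tau\qquad\text{for all }i\neq j .
\]
Applying (A) to the functions $y\mapsto\|z_{ij}\pm24\theta y\|$ we then get
\[
1-\gamma(A_{ij})\leq2\exp\big(-a^2/(1152\,m)\big)\leq\frac1{2m}.
\]
Thus all the sets $A_{i,J}=\bigcap_{j\in J}A_{ij}$ have Gaussian measure at least $1/2$.

\smallskip
{\it Step 4. Condition $(iii)$.} Fix a partition $\{i\}\cup J\cup J'$ and a unit vector $\delta\in\R^{J'}$. Let $B$ be the event that
\[
\gamma(A_{i,J})\geq\frac12\qquad\text{and}\qquad\dist\Big(\sum_{l\in J'}\delta_lg_l,\ A_{i,J}\Big)>3\sqrt m .
\]
The set $A_{i,J}$ is determined by $(z_{ij})_{j\in J}$. Given $g_1,\dots,g_m$, this family is Gaussian with means $\zeta_{ij}$ and cross-covariances
\begin{equation}\label{cov}
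\tfrac12(r_{ij}^2+r_{il}^2-r_{jl}^2)\,I_d,\qquad j,l\in J,
\end{equation}
where $r_{jj}=0$. By (\ref{r}), its conditional law $\nu$ depends only on the vectors $g_j$ with $j\in J\cup\{i\}$.

Formulas (\ref{r}) and (\ref{cov}) define $\nu$ on the larger event $\Omega'\supset\Omega$ on which the matrix (\ref{cov}) is positive semidefinite. This event also depends only on the $g_j$ with $j\in J\cup\{i\}$. The vector $\sum_{l\in J'}\delta_lg_l$ is a standard Gaussian vector independent of them. Integrating first with respect to it and using (A), we obtain
\[
\PP(\Omega\cap B)\leq\E\Big(\chi_{\Omega'}\int\chi_B\,d\nu\Big)\leq e^{-9m/2}.
\]
Let $\delta$ run through a $1/2$-net of the unit sphere of $\R^{J'}$ with at most $5^m$ elements, and let the partition vary. The total probability of the corresponding events is at most $m2^m5^me^{-9m/2}=o(1)$. The unit ball is contained in twice the symmetric convex hull of the net, and $A_{i,J}$ is convex and symmetric. In view of Step 3, this proves (iii).

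All assumptions of Proposition 1 hold with positive probability, and the theorem follows.
\end{proof}

\begin{corollary}
Let $X$ be a normed space of dimension $n\geq2$.
\begin{itemize}
\item[$(i)$] If $d(X,\ell_2^n)\leq D$, then $e(X)\geq c\,D^{-6/5}n^{3/5}/\log n$.
\item[$(ii)$] If $X$ has cotype $q$ with constant $C_q$, then $e(X)\geq c\,C_q^{-6/5}n^{6/(5q)}/\log n$.
\item[$(iii)$] If $X$ is a subspace of a Schatten class $S_p$, $1\leq p\leq2$, then $e(X)\geq c\,n^{3/5}/\log n$.
\end{itemize}
\end{corollary}

\begin{proof}
Always $k(X)\leq n$. In case (i) the definition gives $k(X)\geq n/(2D^2)$. In case (ii) we have $k(X)\geq cn^{2/q}/C_q^2$ by [FLM77]. The spaces in (iii) have cotype $2$ with an absolute constant [TJ74].
\end{proof}

\section{Smooth perturbations of the Euclidean norm}

If the distance to the Euclidean norm is measured in $C^{1,1}$, then the quantity $1/n$ in (\ref{BD}) can be replaced by $c/\sqrt{\log n}$.

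\begin{theorem}
There is an absolute constant $c>0$ with the following property. Let $X=(\R^n,\|\cdot\|)$, $n\geq2$, and suppose that $q(x)=\|x\|^2-|x|^2$ is differentiable, with $\varepsilon$-Lipschitz gradient, where $\varepsilon\leq c/\sqrt{\log n}$. Then $e(X)\geq n+1$.
\end{theorem}

We need some notation and two lemmas. Since $|q(x)|\leq\varepsilon|x|^2/2$, bounded values of $n$ are covered by (\ref{BD}), so we assume that $n$ is large. Let $v_0,\dots,v_n\in\R^n$ be the vertices of a regular simplex with $\langle v_i,v_j\rangle=\delta_{ij}-\frac1{n+1}$, where $\delta_{ij}$ is now the Kronecker symbol. Then
\[
\sum_iv_i=0,\qquad\sum_i|Tv_i|^2=\|T\|_{\HS}^2,\qquad\Big\|\sum_iv_i\otimes w_i\Big\|_{\HS}^2\leq\sum_i|w_i|^2
\]
for all operators $T$ and vectors $w_i$. Denote by $\Pi\subset O(n)$ the symmetry group of this simplex. It acts irreducibly on $\R^n$. Put
\[
Q(T)=\frac12\sum_{i,j}q(Tv_i-Tv_j)\,v_i\otimes v_j,\qquad
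\kappa(T)=\sup_{|z|\leq2}\Big\|\sum_jv_j\otimes\nabla q(z-Tv_j)\Big\|_{\op}.
\]
For $\pi\in\Pi$ we have $Q(T\pi)=\pi^{-1}Q(T)\pi$ and $\kappa(T\pi)=\kappa(T)$. Moreover,
\begin{equation}\label{kap}
|\kappa(T)-\kappa(T')|\leq\varepsilon\|T-T'\|_{\HS}.
\end{equation}
The quadratic form of $Q(T)$ takes the value $-q(Tv_i-Tv_j)$ at $v_i-v_j$. Hence the equation $T^*T=I+Q(T)$ implies $\|Tv_i-Tv_j\|^2=2$ for all $i\neq j$. For $T=U(I+S)$, with $U\in O(n)$ and $S$ symmetric, this equation becomes
\begin{equation}\label{fix}
S=\Theta(U,S),\qquad\text{where}\quad\Theta(U,S)=\tfrac12Q(U(I+S))-\tfrac12S^2 .
\end{equation}
Let $\eta\in(0,1/4]$ be a small absolute constant, to be fixed in Lemma 2. We call a pair $(U,S)$ {\it regular} if $\|S\|_{\op}\leq1/4$ and $\kappa(U(I+S))\leq\eta$.

\begin{lemma}
If $(U,S)$ and $(U',S')$ are regular, then
\[
\|\Theta(U,S)-\Theta(U',S')\|_{\HS}\leq\tfrac58\eta\|U-U'\|_{\HS}+\tfrac38\|S-S'\|_{\HS}.
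\]
\end{lemma}

\begin{proof}
Let $T=U(I+S)$ and $T'=U'(I+S')$. The map $z\mapsto\sum_jq(z-Tv_j)v_j$ is $\eta$-Lipschitz on the ball $|z|\leq2$. Therefore replacing $Tv_i$ by $T'v_i$ in the definition of $Q(T)$, while keeping $Tv_j$, changes this operator by at most $\frac\eta2\|T-T'\|_{\HS}$. Since $q$ is even and $\kappa(T')\leq\eta$, the same bound holds for the subsequent replacement of $Tv_j$ by $T'v_j$. Thus
\[
\|Q(T)-Q(T')\|_{\HS}\leq\eta\|T-T'\|_{\HS}\leq\eta\big(\tfrac54\|U-U'\|_{\HS}+\|S-S'\|_{\HS}\big).
\]
It remains to use $\|S^2-S'^2\|_{\HS}\leq\frac12\|S-S'\|_{\HS}$.
\end{proof}

The next lemma shows that, for a random $U$, the iterates of $\Theta(U,\cdot)$ remain regular. Let $\mathcal F$ be the class of maps $S$ from $O(n)$ into the symmetric operators which are $\eta$-Lipschitz for $\|\cdot\|_{\HS}$ and satisfy
\[
\|S(U)\|_{\op}\leq\tfrac14,\qquad S(U\pi)=\pi^{-1}S(U)\pi\qquad(U\in O(n),\ \pi\in\Pi).
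\]

\begin{lemma}
If $\eta$, and then the constant $c$ in Theorem 2, are chosen small enough, then for each $S\in\mathcal F$ there is $S^+\in\mathcal F$ such that, outside a set of Haar measure at most $2e^{-n}$,
\[
\kappa(U(I+S(U)))\leq\frac\eta2,\qquad S^+(U)=\Theta(U,S(U)),\qquad\|S^+(U)\|_{\op}\leq\frac15 .
\]
\end{lemma}

\begin{proof}
The map $T(U)=U(I+S(U))$ is $2$-Lipschitz and $T(U\pi)=T(U)\pi$. Hence the law of $T(U)v_j$ does not depend on $j$. As $\sum_jv_j=0$, for fixed $z$ and unit vectors $x,y$ the function
\[
U\mapsto\sum_j\langle v_j,x\rangle\langle\nabla q(z-T(U)v_j),y\rangle
\]
has mean zero. It is also $2\varepsilon$-Lipschitz. Let $x,y$ run through a $1/4$-net of the sphere with at most $9^n$ elements, and let $z$ run through an $n^{-1/2}$-net of the ball $|z|\leq2$ with at most $(5\sqrt n)^n$ elements. Moving $z$ by $n^{-1/2}$ changes the operator in the definition of $\kappa$ by at most $2\varepsilon$. By (E) with $t=C\sqrt{\log n}$, we have $\kappa(T(U))\leq C'\varepsilon\sqrt{\log n}$ with probability at least $1-e^{-n}$. Thus, for small $c$, the $\Pi$-invariant set
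\[
\Omega=\{U:\kappa(T(U))\leq\eta/2\}
\]
has measure at least $1-e^{-n}$.

By Lemma 1, the map $U\mapsto\Theta(U,S(U))$ is $\eta$-Lipschitz on $\Omega$. Since $|q(Tv_i-Tv_j)|\leq2\varepsilon$, we have $|\tr Q(T)|\leq\varepsilon n$, and so
\[
|\tr\Theta(U,S(U))|\leq\frac{\varepsilon n}2+\frac n{32}\leq\frac n{20}.
\]
Extend this map from $\Omega$ by (D), and compose the extension with the nearest point projection onto the set of symmetric operators with $|\tr|\leq n/20$. Denote the result by $\Sigma$, and put
\[
\tilde S(U)=\frac1{|\Pi|}\sum_{\pi\in\Pi}\pi\,\Sigma(U\pi)\,\pi^{-1}.
\]
The map $\tilde S$ is $\eta$-Lipschitz, satisfies $\tilde S(U\pi)=\pi^{-1}\tilde S(U)\pi$, and equals $\Theta(U,S(U))$ on $\Omega$.

The symmetric operator $\E\tilde S$ commutes with $\Pi$, so it is a multiple of the identity. The bound on the trace gives $\|\E\tilde S\|_{\op}\leq1/20$. Applying (E) to $\langle\tilde S(U)x,x\rangle$, with $x$ in a $1/4$-net of the sphere, we see that $\|\tilde S-\E\tilde S\|_{\op}\leq C\eta$ with probability at least $1-e^{-n}$. Fix $\eta$ so that $C\eta\leq1/10$. Finally, let $S^+(U)$ be the Hilbert--Schmidt nearest point to $\tilde S(U)$ among the symmetric operators of operator norm at most $1/4$. This projection is $1$-Lipschitz and commutes with orthogonal conjugations, so $S^+\in\mathcal F$. It has the required properties.
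\end{proof}

\begin{proof}[Proof of Theorem 2]
Start from the zero map and apply Lemma 2 successively $n+1$ times. Since $2(n+1)e^{-n}<1$, some $U\in O(n)$ lies outside all the exceptional sets. For this $U$ the operators $S_0=0$, $S_{t+1}=\Theta(U,S_t)$ satisfy
\[
\|S_t\|_{\op}\leq\tfrac15,\qquad\kappa(U(I+S_t))\leq\tfrac\eta2\qquad\text{for }0\leq t\leq n .
\]
By Lemma 1,
\[
\|S_{n+1}-S_n\|_{\HS}\leq(3/8)^n\sqrt n\leq1/40 .
\]
Let $\mathcal B$ be the ball of symmetric operators $S$ with $\|S-S_n\|_{\HS}\leq1/20$. By (\ref{kap}), the pair $(U,S)$ is regular for every $S\in\mathcal B$. Hence, again by Lemma 1, $\Theta(U,\cdot)$ is a contraction of $\mathcal B$ into itself. Its fixed point $S$ solves (\ref{fix}), and the $n+1$ points $U(I+S)v_i$ form an equilateral set.
\end{proof}

\begin{example}
Let $B:\ell_2^n\to\ell_4$ be any operator of norm at most $1$, and let
\[
\|x\|^2=|x|^2+\frac\varepsilon6\|Bx\|_4^2,\qquad\varepsilon=\frac c{\sqrt{\log n}}.
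\]
The second derivative of $\|\cdot\|_4^2$ in a direction $h$ lies between $0$ and $6\|h\|_4^2$, so Theorem 2 applies. If $Be_1=e_1$ and $Be_2=e_2$, then the parallelogram law for $e_1,e_2$ shows that $d(X,\ell_2^n)\geq1+c'\varepsilon$. For large $n$ such spaces do not satisfy (\ref{BD}).
\end{example}

\begin{remark}
The factor $\sqrt{\log n}$ in Theorem 2 comes only from the net for $z$ in Lemma 2, and we do not know whether it can be removed. We also do not know whether the exponent $3/5$ in Theorem 1 can be replaced by $1$, as Petty's conjecture would imply.
\end{remark}

\end{document}
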